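\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\step}[1]{\medskip\noindent{\sc Step #1.} }

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[An integral test for local boundedness]{An integral test for local boundedness for the $p$-Laplacian with degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Subsolutions of equations modelled on $\nabla\cdot(\lambda|\nabla u|^{p-2}\nabla u)=0$ are known to be locally bounded from above if $\lambda\in L^s$, $\lambda^{-1}\in L^t$ and $\frac1s+\frac1t<\frac p{d-1}$. We prove local boundedness on the critical line $\frac1s+\frac1t=\frac p{d-1}$ under logarithmically strengthened integrability. For every $p>1$, $d\geq3$ and $s>1$, the admissible logarithmic factors are characterized by an integral test. When the test fails, we construct a scalar weight with an unbounded weak solution. We also treat the endpoint $s=1$, and obtain necessary and sufficient conditions on the whole Lebesgue and Zygmund scales.
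\end{abstract}

\maketitle

\section{Introduction}

We ask how much integrability of the coefficients is needed for the local boundedness of weak (sub)solutions of
\begin{equation}\label{eq}
\nabla\cdot a(x,\nabla u)=0\qquad\text{in }\Omega\subset\R^d,\quad d\geq3.
\end{equation}
Here $a:\Omega\times\R^d\to\R^d$ is a Carath\'eodory function with $a(\cdot,0)\equiv0$. For a fixed $p>1$, its ellipticity is described by the functions
\begin{equation}\label{def1}
\lambda(x):=\inf_{\xi\neq0}\frac{a(x,\xi)\cdot\xi}{|\xi|^p},\qquad
\mu(x):=\sup_{\xi\neq0}\frac{|a(x,\xi)|^p}{(a(x,\xi)\cdot\xi)^{p-1}},
\end{equation}
which are assumed to be nonnegative. In the model case $a(x,\xi)=\lambda(x)|\xi|^{p-2}\xi$ one has $\mu=\lambda$.

Suppose that $\mu\in L^s$ and $\lambda^{-1}\in L^t$. For linear equations, Trudinger \cite{T71} proved local boundedness if $\frac1s+\frac1t<\frac2d$, and Bella and Sch\"affner \cite{BS21} replaced $d$ by $d-1$. In \cite[Theorem~1]{BS22} they obtained local boundedness for every $p>1$, provided $t>\frac1{p-1}$ and
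\begin{equation}\label{subcritical}
\frac1s+\frac1t<\frac p{d-1}.
\end{equation}
Building on \cite{FSS98}, they also constructed unbounded subsolutions when \eqref{subcritical} fails \cite[Theorem~2]{BS22}. These examples cover the case of equality only if $p>1+\frac1{d-2}$ and $s>1$. For $p=2$, endpoint examples with nonsymmetric coefficients are due to Albritton and Dong \cite{AD}. Recently, Armstrong, Avelin, Kuusi and Turpeinen \cite{AAKT} found scalar weights with unbounded solutions for $p=2$, all $d\geq3$ and all $1<s,t<\infty$ violating \eqref{subcritical}. They also extended the linear theory to symmetric coefficients of negative regularity, again under a strict inequality for the exponents.

This leaves open where exactly boundedness is lost. To locate the transition we work on the critical line. Throughout, $n:=d-1$, $n':=\frac n{n-1}$, $p':=\frac p{p-1}$, and
\begin{equation}\label{critical}
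s\in[1,\infty],\qquad t\in[\tfrac1{p-1},\infty],\qquad \frac1s+\frac1t=\frac p{n},\qquad \gamma:=1-\frac1s .
\end{equation}
A \emph{gauge} is a nondecreasing function $\psi:[0,\infty)\to[1,\infty)$ with $\sup_z\psi(2z)/\psi(z)<\infty$. Given two gauges $\psi_1,\psi_2$, our assumption on the coefficients is
\begin{equation}\label{A}
\mu\,\psi_1(\log_+\mu)\in L^s(\Omega),\qquad \lambda^{-1}\psi_2(\log_+\lambda^{-1})\in L^t(\Omega).
\end{equation}
It is understood that $\psi_1\equiv1$ if $s=\infty$, and $\psi_2\equiv1$ if $t=\infty$. The decisive condition on a gauge $\psi$ is
\begin{equation}\label{T}\tag{T}
\sup_{N\geq1}\int_N^\infty\frac{dz}{\psi(z)\,\log^{\frac1{d-1}}(ez/N)}<\infty .
\end{equation}
To include $s=1$ we also need the function
\begin{equation}\label{def:R}
R(l):=\biggl(1+\int_0^l\Bigl(\frac{e^{\gamma y}}{\psi_2(y)}\Bigr)^{n'/p}dy\biggr)^{1/n'},\qquad l\geq0.
\end{equation}
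The symbols $\lesssim$, $\approx$ and the letters $c,C$ refer to positive constants that depend only on $d,p,s,t$ and the gauges. Weak (sub)solutions are understood as in \cite{BS22}, see Definition~\ref{def:solution}.

\begin{theorem}\label{T:1}
Let $d\geq3$ and $p>1$. Assume \eqref{critical}, \eqref{A} and one of the following:
\begin{enumerate}
\item[(i)] $s>1$, and $\psi:=(\psi_1\psi_2)^{1/p}$ satisfies \eqref{T};
\item[(ii)] $s=1$, and either $R$ is bounded or $\psi_1\gtrsim R^p\,\psi(\log R)^p$ for a gauge $\psi$ satisfying \eqref{T}.
\end{enumerate}
Then every weak subsolution of \eqref{eq} is locally bounded from above in $\Omega$.
\end{theorem}

\begin{remark}
If $\psi(z)/z$ is monotone for large $z$, then \eqref{T} is equivalent to
$$
\int_2^\infty\frac{dz}{\psi(z)(\log z)^{\frac1{d-1}}}<\infty .
$$
Thus $\psi(z)=(1+z)\log^\theta(e+z)$ is admissible exactly when $\theta>\frac{d-2}{d-1}$. In particular, \eqref{T} is strictly weaker than the Dini condition $\int^\infty dz/\psi(z)<\infty$.
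\end{remark}

The proof is given in Section~\ref{sec:positive}. As in \cite{BS21,BS22}, we apply Sobolev-type inequalities on spheres (see \cite{AD} for the history of this idea). They lead to differential inequalities of Saint-Venant type for the energy of powers of $u$. The new point is that different dyadic powers use essentially disjoint parts of the coefficients. Among $D$ such powers, half therefore satisfy an inequality that is better by the factor $D^{-1/(d-1)}$. This gain produces the logarithm in \eqref{T}.

The second result shows that the test is also necessary, even for solutions of the model equation.

\begin{theorem}\label{T:negative}
Let $d\geq3$ and $p>1$. Assume \eqref{critical} and one of the following:
\begin{enumerate}
\item[(i)] $s>1$, and $\psi:=(\psi_1\psi_2)^{1/p}$ violates \eqref{T};
\item[(ii)] $s=1$, $R$ is unbounded, and $\psi_1\lesssim R^p\,\psi(\log R)^p$ for a gauge $\psi$ violating \eqref{T}.
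\end{enumerate}
Then there are a weight $\lambda:B_1\to(0,\infty)$, satisfying \eqref{A} with $\mu=\lambda$, and a nonnegative weak solution of
\begin{equation}\label{eq:model}
\nabla\cdot(\lambda|\nabla u|^{p-2}\nabla u)=0\qquad\text{in }B_1
\end{equation}
that is essentially unbounded in every neighbourhood of the origin.
\end{theorem}

For $s>1$, the two theorems decide every pair of gauges. For $s=1$ they leave undecided the pairs that are too irregular for either comparison in (ii) to hold. This does not happen for powers of the logarithm, and we obtain two complete classifications.

\begin{corollary}\label{C:Zygmund}
Assume \eqref{critical} and let $b_1,b_2\geq0$, with $b_1=0$ if $s=\infty$ and $b_2=0$ if $t=\infty$. The conditions
$$
\mu\log^{b_1}(e+\mu)\in L^s(\Omega),\qquad\lambda^{-1}\log^{b_2}(e+\lambda^{-1})\in L^t(\Omega)
$$
force all weak subsolutions to be locally bounded from above if and only if
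$$
b_1+b_2>p\quad\text{in the case }s>1,\qquad b_1+b_2>p\,\tfrac{d-2}{d-1}\quad\text{in the case }s=1 .
$$
\end{corollary}

\begin{corollary}\label{C:Lebesgue}
Let $d\geq3$, $p>1$, and let $s\in[1,\infty]$, $t\in[\frac1{p-1},\infty]$ be arbitrary. The conditions $\mu\in L^s(\Omega)$, $\lambda^{-1}\in L^t(\Omega)$ force all weak subsolutions to be locally bounded from above if and only if \eqref{subcritical} holds.
\end{corollary}

In both corollaries the counterexamples are solutions of \eqref{eq:model}. Corollary~\ref{C:Lebesgue} contains both main theorems of \cite{BS22} for $d\geq3$ and settles the remaining endpoint cases; for $p=2$ and $1<s,t<\infty$ its negative part is due to \cite{AAKT}. In dimension two, $\mu\in L^1$ and $\lambda^{-1}\in L^{1/(p-1)}$ already suffice \cite[Proposition~1]{BS22}. We do not study the Harnack inequality under \eqref{T}.

Theorem~\ref{T:negative} is proved in Section~\ref{sec:negative}. From \cite{AAKT} we take the scheme of placing subsolutions in disjoint thin tubes and solving the Dirichlet problem with their sum as datum. To reach the threshold \eqref{T}, we replace the cylinders by tapering horns. In each horn we prescribe the gradient and the flux, and find the coefficient afterwards; compare \cite[Section~2]{G26}, where this gives a symmetric matrix. We obtain a scalar coefficient by lamination, a classical device in the linear theory \cite{MS69,F03}.

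\section{Local boundedness, proof of Theorem~\ref{T:1}}\label{sec:positive}

Since the problem is local, we take $\Omega$ bounded. Then \eqref{A} gives $\mu\in L^1(\Omega)$ and $\lambda^{-1}\in L^{1/(p-1)}(\Omega)$.

\begin{definition}\label{def:solution}
The spaces $H^{1,p}(\Omega,a)$ and $H^{1,p}_0(\Omega,a)$ are the completions of $C^1(\Omega)$ and $C^1_c(\Omega)$ in the norm $(\int_\Omega\lambda|\nabla u|^p+\mu|u|^p)^{1/p}$. A function $u\in H^{1,p}(\Omega,a)$ is a weak subsolution (solution) of \eqref{eq} if, for all $0\leq\phi\in H_0^{1,p}(\Omega,a)$, the function $a(x,\nabla u)\cdot\nabla\phi$ is integrable and its integral is nonpositive (zero).
\end{definition}

By H\"older's inequality these spaces embed into $W^{1,1}(\Omega)$. They are stable under composition with piecewise $C^1$ Lipschitz functions vanishing at zero, see \cite[Section~2]{BS22}. For a subsolution $u$ we write $J:=a(x,\nabla u)$ and $g:=J\cdot\nabla u$, so that
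\begin{equation}\label{structure}
\lambda|\nabla u|^p\leq g,\qquad |J|^p\leq\mu g^{p-1}.
\end{equation}
Taking $\phi=\eta u_+$ with a cut-off $\eta$ shows that $g1_{\{u>0\}}$, and hence $|J|u_+$, is locally integrable. Let $B_1\Subset\Omega$ and $S_r:=\partial B_r$. Let $\varphi$ be nondecreasing, Lipschitz, piecewise $C^1$ and zero on $(-\infty,0]$. Testing with $\eta\varphi(u)$ for radial cut-offs $\eta$ gives
\begin{equation}\label{basic}
\int_{B_r}\varphi'(u)\,g\leq\int_{S_r}|J|\,\varphi(u)\qquad\text{for a.e. }r\in(0,1).
\end{equation}
This is the only way in which the equation enters the proof of Theorem~\ref{T:1}. We tacitly discard the null set of radii for which \eqref{structure} or \eqref{basic} (for countably many $\varphi$) fails on $S_r$, or $u$ does not restrict to a function in $W^{1,1}(S_r)$.

Every gauge satisfies $\psi(z')\lesssim\psi(z)(\frac{1+z'}{1+z})^C$ for $z'\geq z$. Consequently,
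\begin{equation}\label{R:s>1}
R(l)^p\approx \frac{e^{\gamma l}}{\psi_2(l)},\qquad 1+\log R(l)\approx1+l\qquad\text{if }s>1 .
\end{equation}
So, unless $R$ is bounded, both cases of Theorem~\ref{T:1} provide a gauge $\psi$ with \eqref{T} and
\begin{equation}\label{H}
e^{\gamma l}\psi_1(l)\gtrsim R(l)^p\,\psi(\log R(l))^p\qquad\text{for all }l\geq0 .
\end{equation}
We use \eqref{T} in the equivalent discrete form $\cS_0<\infty$, where
$$
\varepsilon_j:=\frac{2^j}{\psi(2^j)},\qquad \cS_i:=\sup_{i'\geq i}\ \sum_{j\geq i'}\frac{\varepsilon_j}{(j-i'+1)^{1/n}} .
$$
For a subset $A$ of a sphere or a hyperplane, $|A|$ denotes its surface measure, and
$$
\cN_1(A):=\|\mu\psi_1(\log_+\mu)\|_{L^s(A)}+|A|^{\frac1{2s}},\qquad
\cN_2(A):=\|\lambda^{-1}\psi_2(\log_+\lambda^{-1})\|_{L^t(A)}+|A|^{\frac1{2t}} .
$$
Finally, let $c_d:=\min\{1,\frac12|S_{1/2}|\}$. The following is a quantitative form of Theorem~\ref{T:1}.

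\begin{theorem}\label{T:est}
Let $R$ be unbounded and assume \eqref{H} and \eqref{T}. There is $C_*>0$, depending only on $d,p,s,t$ and the gauges, such that for all $K\geq1$ and $\delta>0$ there is $i_*=i_*(K,\delta)$ with the following property. Let $u$ be a weak subsolution in $\Omega\Supset B_1$ with $\int_{B_1\cap\{u>0\}}g\leq K$. Suppose that $\cG\subset(\frac12,1)$ has measure $|\cG|\geq\frac14$, and that for $r\in\cG$ the set $A_r:=S_r\cap\{u>0\}$ satisfies
\begin{equation}\label{good}
|A_r|\leq c_d,\qquad\int_{A_r}(\mu+g)\leq K,\qquad\cN_2(A_r)\leq K,\qquad\cN_1(A_r)\cN_2(A_r)\leq\delta^p .
\end{equation}
Then $u\leq\exp(2^i)$ a.e.\ in $B_{1/2}$ for every $i\geq i_*$ with $C_*\delta\cS_i\leq1$.
\end{theorem}

The proof rests on two lemmas. The first is a consequence of the isoperimetric inequality and is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{L:osc}
Let $S$ be a sphere $S_r$ with $\frac12\leq r\leq1$, or a hyperplane. Let $0\leq v\in W^{1,1}(S)$ and $A:=\{v>0\}$, with $0<|A|\leq c_d$. For $x\in A$ put $L(x):=-\log|\{v\geq v(x)\}|$. Then
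\begin{equation}\label{osc:a}
\|\mu\psi_1(L)\|_{L^s(A)}\lesssim\cN_1(A),\qquad\|\lambda^{-1}\psi_2(L)\|_{L^t(A)}\lesssim\cN_2(A).
\end{equation}
If moreover $0\leq h<h'$, $|\{v\geq h'\}|\geq e^{-l}$ and $W:=\{h<v<h'\}$, then
\begin{equation}\label{osc:b}
(h'-h)^p\lesssim R(l)^p\,\|\lambda^{-1}\psi_2(L)\|_{L^t(W)}\int_W\lambda|\nabla v|^p .
\end{equation}
\end{lemma}

We first deduce Theorem~\ref{T:1}.

\begin{proof}[Proof of Theorem~\ref{T:1}]
After a translation and a dilation, it suffices to bound $u$ in $B_{1/2}$ when $B_1\Subset\Omega$.

Suppose that $R$ is bounded. For a.e.\ $r\in(\frac12,1)$, Lemma~\ref{L:osc} applied to $(u-M)_+$ with $M$ large shows that $u$ is bounded from above on $S_r$, say by an integer $\ell$. Then \eqref{basic} with $\varphi(y)=(y-\ell)_+$ gives $u\leq\ell$ in $B_r$.

Suppose that $R$ is unbounded, and put $\delta:=(C_*\cS_0)^{-1}$. At least one of $s,t$ is finite. Hence, for a.e.\ $r$, the product $\cN_1\cN_2$ evaluated on $S_r\cap\{u>M\}$ tends to zero as $M\to\infty$. So do the measure of this set and the integral of $\mu+g$ over it. Moreover $\cN_2$ tends to zero if $t<\infty$, and is at most $1+\|\lambda^{-1}\|_{L^\infty(\Omega)}$ if $t=\infty$. Thus Theorem~\ref{T:est} applies to $u-M$ for suitable $K$ and $M$.
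\end{proof}

The second lemma contains the gain described in the introduction. Its first step uses Maz'ya's truncation method.

\begin{lemma}[Choice of the exponent]\label{L:key}
Let $R$ be unbounded and assume \eqref{H}. Let $v$ and $A$ be as in Lemma~\ref{L:osc}, with $\cN_1(A)\cN_2(A)\leq\delta^p$. Let $f,g\geq0$ satisfy $\lambda|\nabla v|^p\leq g$ and $f^p\leq\mu g^{p-1}$ in $A$. Put $\psi_A:=\psi(\log R(\log\frac1{|A|}))$. Then, for every integer $D\geq1$, at least half of the exponents $\beta\in\{1,2,4,\dots,2^{D-1}\}$ satisfy
\begin{equation}\label{key}
\int_Afv^\beta\lesssim\frac{\delta}{D^{1/n}\psi_A}\,\beta\int_Av^{\beta-1}g .
\end{equation}
\end{lemma}

\begin{proof}
Throughout, $\beta$ is a power of two and $X_\beta:=\int_Av^{\beta-1}g$.

\step1 Localization of $\lambda$. We construct pairwise disjoint sets $W_\beta\subset A$ such that, for every function $m\geq0$,
\begin{equation}\label{hardy}
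\int_Am\,v^{\beta+p-1}\lesssim\frac{\beta^p}{\psi_A^p}\,\|m\psi_1(L)\|_{L^s(A)}\,\|\lambda^{-1}\psi_2(L)\|_{L^t(W_\beta)}\,X_\beta .
\end{equation}
For $k\geq0$ define $l_k$ by $R(l_k)=2^k$, and let $h_k:=\inf\{h\geq0:|\{v>h\}|\leq e^{-l_k}\}$. Then $h_0=0$ and $|\{v>h_k\}|\leq e^{-l_k}$. If $h_k>0$, then also $|A|\geq|\{v\geq h_k\}|\geq e^{-l_k}$. Put $x_k:=2^{-kp}h_k^{\beta+p-1}$.

On $\{v>h_{k-1}\}$ we have $L\geq l_{k-1}$. By H\"older's inequality and \eqref{H}, for $k\geq1$ with $h_k>0$,
$$
\int_{\{v>h_{k-1}\}}m\leq\|m\psi_1(L)\|_{L^s(A)}\frac{e^{-\gamma l_{k-1}}}{\psi_1(l_{k-1})}\lesssim\|m\psi_1(L)\|_{L^s(A)}\,2^{-kp}\psi_A^{-p}.
$$
The sets $\{h_{k-1}<v\leq h_k\}$ cover $A$ up to a null set, so
\begin{equation}\label{hardy1}
\int_Am\,v^{\beta+p-1}\lesssim\psi_A^{-p}\,\|m\psi_1(L)\|_{L^s(A)}\sum_{k\geq1}x_k .
\end{equation}

Call $k$ \emph{steep} for $\beta$ if $h_k>0$ and $h_{k-1}\leq(1-\frac1{4\beta})h_k$. If $k$ is not steep, then $(1-\frac1{4\beta})^\beta\geq\frac34$ and $\beta+p-1\leq p\beta$ give $x_k\leq(\frac23)^px_{k-1}$. If $k$ is steep, let
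$$
W_{k,\beta}:=\bigl\{(1-\tfrac1{4\beta})h_k<v<(1-\tfrac1{8\beta})h_k\bigr\}\subset\{h_{k-1}<v<h_k\}.
$$
These sets are disjoint for distinct pairs $(k,\beta)$. Let $W_\beta$ be their union over the steep $k$. On $W_{k,\beta}$ we have $v^{\beta-1}\geq\frac34h_k^{\beta-1}$, and so \eqref{osc:b} with $l=l_k$ yields
$$
x_k\lesssim\beta^p\,\|\lambda^{-1}\psi_2(L)\|_{L^t(W_\beta)}\int_{W_{k,\beta}}v^{\beta-1}g .
$$
Since $x_0=0$, summing the two alternatives gives $\sum_kx_k\lesssim\beta^p\|\lambda^{-1}\psi_2(L)\|_{L^t(W_\beta)}X_\beta$. Together with \eqref{hardy1}, this proves \eqref{hardy}.

\step2 Localization of $\mu$. Let $\kappa:=\delta D^{-1/n}\psi_A^{-1}$. On $A\cap\{f>0\}$ define
$$
\theta:=\frac{\kappa g}{fv}>0,\qquad\mu_\beta:=\mu\,(\beta\theta)^{p-1}1_{\{\beta\theta<1\}},
$$
and set $\mu_\beta:=0$ elsewhere. Where $\beta\theta\geq1$ we have $fv\leq\kappa\beta g$. Where $\beta\theta<1$ we use $f\leq\mu(g/f)^{p-1}=(\kappa\beta)^{1-p}\mu_\beta v^{p-1}$. Hence
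\begin{equation}\label{split}
\int_Afv^\beta\leq\kappa\beta X_\beta+(\kappa\beta)^{1-p}\int_A\mu_\beta v^{\beta+p-1}.
\end{equation}
Moreover $\mu_\beta\leq\mu$, and summing a geometric series gives $\sum_\beta\mu_\beta^s\lesssim\mu^s$ if $s<\infty$.

\step3 Conclusion. By \eqref{osc:a}, the disjointness of the $W_\beta$ and Chebyshev's inequality, each of the bounds
$$
\|\mu_\beta\psi_1(L)\|_{L^s(A)}\leq CD^{-1/s}\cN_1(A),\qquad\|\lambda^{-1}\psi_2(L)\|_{L^t(W_\beta)}\leq CD^{-1/t}\cN_2(A)
$$
fails for at most $D/4$ exponents. (For an infinite $s$ or $t$ the corresponding bound never fails.) For the remaining exponents, \eqref{hardy} and $\frac1s+\frac1t=\frac pn$ give $\int_A\mu_\beta v^{\beta+p-1}\lesssim(\kappa\beta)^pX_\beta$. Inserting this into \eqref{split} proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:est}]
All indices $i,j$ below are at least $i_*$, which we enlarge finitely many times. We fix an integer $c_0$ with $2^{c_0}\geq10p'$.

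\step1 Notation. We measure the distance from $S_1$ by the good radii. For $\tau\geq0$ let
$$
r(\tau):=\inf\{r\in[0,1]:|\cG\cap(r,1)|\leq\tau\}.
$$
Thus $|\cG\cap(r(\tau),1)|=\tau$ if $\tau<|\cG|$, and $r(\tau)=0$ otherwise. For $j\geq i$ put
$$
E(r,\ell):=\int_{B_r\cap\{u>\ell\}}g,\qquad\ell_{i,j}:=\exp(2^i)-2^{-j},\qquad
\tau(i,j):=\inf\{\tau:E(r(\tau),\ell_{i,j})\leq\exp(-2^j)\}.
$$
Our aim is to bound $\tau(i,j)$ uniformly in $j$. We use the following elementary fact. If $I\geq0$ is nondecreasing and absolutely continuous, and $I\leq\kappa I'+b$ on a subset of $(r_0,r_1)$ of measure $T$, then
\begin{equation}\label{ode}
I(r_0)\leq b+e^{-T/\kappa}I(r_1).
\end{equation}
Indeed, if $I(r_0)>b$, one integrates the derivative of $\log(I-b)$.

\step2 Start of the iteration. We claim that
\begin{equation}\label{base}
\tau(i,j)\lesssim\delta\varepsilon_i\qquad\text{for }i\leq j\leq i+4c_0 .
\end{equation}
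Let $\ell:=\exp(2^i)-1$ and $r\in\cG$, and suppose that $|S_r\cap\{u>\ell\}|=e^{-l}>0$. Lemma~\ref{L:osc} for $u_+$, with $h=0$ and $h'=\ell$, gives $\ell^p\lesssim K^2R(l)^p$. Hence $\log R(l)\geq2^{i-1}$. Now \eqref{basic} and Lemma~\ref{L:key}, with $v=(u-\ell)_+$, $f=|J|$ and $D=1$, show that
$$
E(r,\ell)\leq C\delta\,\psi(2^i)^{-1}\,\partial_rE(r,\ell).
$$
By \eqref{basic}, this also holds if $S_r\cap\{u>\ell\}$ is a null set. So \eqref{ode} gives $E(r(\tau),\ell)\leq K\exp(-\frac{\tau\psi(2^i)}{C\delta})$ for all $\tau$, and \eqref{base} follows.

\step3 One-step improvement. Let $j\geq i+4c_0$ and $D:=\lfloor\frac{j-i}2\rfloor$. We claim that
\begin{equation}\label{recursion}
\tau(i,j+1)\leq\max\{\tau(i,j),\,\tau(j-D,j+c_0)\}+C\delta\,\varepsilon_jD^{-1/n}.
\end{equation}
Write $k:=2^j$, $\ell:=\ell_{i,j}$, $\ell':=\ell+\frac1{4k}$ and $H:=\ell_{j-D,j+c_0}$. Then $\ell_{i,j+1}=\ell'+\frac1{4k}<H$. For $\beta\leq2^{D-1}$ we have $\beta\log H\leq k/2$ and $\beta\leq\sqrt k$, so
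\begin{equation}\label{Hbeta}
(4kH)^\beta\leq e^k .
\end{equation}
Let $\kappa:=C_1\delta D^{-1/n}/\psi(k)$, with $C_1$ a large constant, and let $T:=16k\kappa$. Take any $\tau_1$ larger than the maximum in \eqref{recursion}, and put $r_1:=r(\tau_1)$ and $r_0:=r(\tau_1+T)$. It suffices to show that $E(r_0,\ell_{i,j+1})\leq e^{-2k}$. We may assume that $\tau_1+T<|\cG|$.

We know that $E(r_1,\ell)\leq e^{-k}$ and $E(r_1,H)\leq e^{-10p'k}$. Since $\psi$ grows at most polynomially, $2e^{-k/2}\leq T/2$. Hence there is a set $\cG'\subset\cG\cap(r_0,r_1)$ with $|\cG'|\geq T/2$ on which
$$
\partial_rE(r,\ell)\leq e^{-k/2},\qquad\partial_rE(r,H)\leq e^{-5p'k}.
$$
Fix $r\in\cG'$. The second bound, \eqref{structure} and \eqref{good} give
\begin{equation}\label{topflux}
\int_{S_r\cap\{u>H\}}|J|\leq K^{1/p}e^{-5k}\leq e^{-4k}.
\end{equation}
If $|S_r\cap\{u>\ell'\}|=e^{-l}>0$, then the first bound and Lemma~\ref{L:osc} for $u_+$, with $h=\ell$ and $h'=\ell'$, give $(4k)^{-p}\lesssim KR(l)^pe^{-k/2}$. Therefore $\log R(l)\geq\frac k{4p}$, and so $\psi(\log R(l))\gtrsim\psi(k)$.

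Now let
$$
v:=(\min\{u,H\}-\ell')_+,\qquad I_\beta(r):=\beta\int_{B_r\cap\{\ell'<u\leq H\}}v^{\beta-1}g .
$$
We apply Lemma~\ref{L:key} to $v$, with $|J|1_{\{u\leq H\}}$ and $g1_{\{u\leq H\}}$ in place of $f$ and $g$. In view of \eqref{basic} and \eqref{topflux}, for each $r\in\cG'$ at least half of the $\beta\in\{1,2,\dots,2^{D-1}\}$ satisfy
$$
I_\beta(r)\leq\int_{S_r}|J|v^\beta\leq\kappa I_\beta'(r)+H^\beta e^{-4k},
$$
provided $C_1$ is large enough. By Fubini's theorem, one $\beta$ satisfies this inequality on a set of radii of measure at least $T/4$. Since $I_\beta(r_1)\leq\beta H^{\beta-1}e^{-k}\leq H^\beta$, \eqref{ode} gives $I_\beta(r_0)\leq2H^\beta e^{-4k}$. Using \eqref{Hbeta}, we conclude that
$$
E(r_0,\ell_{i,j+1})\leq(4k)^{\beta-1}I_\beta(r_0)+E(r_1,H)\leq2e^{-3k}+e^{-10k}\leq e^{-2k}.
$$

\step4 Iteration. We show that $\tau(i,j)\lesssim\delta\cS_i$ for all $j\geq i$. Start from $(i_0,j_0):=(i,j)$ and write $\Delta_m:=j_m-i_m$. As long as $\Delta_m>4c_0$, estimate $\tau(i_m,j_m)$ by \eqref{recursion}, and let $(i_{m+1},j_{m+1})$ be a pair that attains the maximum there. There are two kinds of steps:
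\begin{align*}
&\text{down:}&&j_{m+1}=j_m-1,&&\Delta_{m+1}=\Delta_m-1;\\
&\text{up:}&&j_{m+1}=j_m+c_0-1,&&\Delta_{m+1}\leq\tfrac34\Delta_m .
\end{align*}
In both cases $i_m\leq i_{m+1}\leq j_{m+1}$. The process ends at some pair $(i_M,j_M)$, and \eqref{base} gives
$$
\tau(i,j)\lesssim\delta\varepsilon_{i_M}+\delta\sum_{m<M}\varepsilon_{j_m-1}\Delta_m^{-1/n}.
$$
Every $\varepsilon_l$ occurring here is at most $\cS_i$. Along the up-steps $\Delta_m$ decreases geometrically, so they contribute at most $C\cS_i$ to the sum.

Consider a down-step from $l+1$ to $l$. If the sequence $(j_m)$ later exceeds $l$ again, assign this down-step to the first up-step at which that happens. Each up-step receives at most $c_0-1$ down-steps, and all of them have a larger value of $\Delta_m$. So the assigned down-steps also contribute at most $C\cS_i$. The remaining down-steps have distinct values $l\geq j_M$, and for them $\Delta_m=l+1-i_m\geq l+1-j_M$. They contribute at most $\sum_{l\geq j_M}\varepsilon_l(l+1-j_M)^{-1/n}\leq\cS_i$.

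\step5 Conclusion. If $C_*$ is large and $C_*\delta\cS_i\leq1$, then $\tau(i,j)\leq\frac18$ for all $j\geq i$. Letting $j\to\infty$, we find $E(r_*,\exp(2^i))=0$ for $r_*:=r(\frac3{16})>\frac12$. Hence $(u-\exp(2^i))_+$ is constant in $B_{r_*}$. The constant is zero, because $|\cG\cap(0,r_*)|>0$ and $u\leq0$ on at least half of $S_r$ for $r\in\cG$.
\end{proof}

Under a slightly stronger assumption, the bound depends on the coefficients only through their norms. By dominated convergence, this assumption follows from \eqref{T} if $\psi(z)/z$ is nondecreasing for large $z$.

\begin{corollary}\label{C:est}
Let $R$ be unbounded, assume \eqref{H} and \eqref{T}, and suppose that $\cS_i\to0$. Then every weak subsolution in $B_2$ satisfies
$$
\operatorname*{ess\,sup}_{B_{1/2}}u\leq C'\Bigl(\int_{B_2}\mu\,u_+^p\Bigr)^{1/p},
$$
where $C'$ depends only on $d,p,s,t$, the gauges, and the two norms in \eqref{A} over $B_2$.
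\end{corollary}

\begin{proof}
Multiplying $u$ by a constant and rescaling $a$ accordingly does not change $\lambda$ and $\mu$. So we may assume that $\int_{B_2}\mu u_+^p=1$. Testing with $\eta^pu_+$ gives $\int_{B_1\cap\{u>0\}}g\lesssim1$, and H\"older's inequality bounds $\|u_+\|_{L^1(B_1)}$. By Chebyshev's inequality, $u-M$ satisfies the assumptions of Theorem~\ref{T:est} with $M,K,\delta$ depending only on the stated quantities. Now choose $i\geq i_*$ with $C_*\delta\cS_i\leq1$.
\end{proof}

\section{Counterexample, proof of Theorem~\ref{T:negative}}\label{sec:negative}

We write $\mathcal A(\xi):=|\xi|^{p-2}\xi$. The next lemma turns a prescribed gradient and flux into an approximate solution for a scalar weight. It is proved in Appendix~\ref{app:B}.

\begin{lemma}[Lamination]\label{L:lam}
Let $U\subset\R^d$ be open and bounded, let $v:U\to(0,\infty)$ be Lipschitz, and let $J\in L^1(U;\R^d)$ be divergence free. Suppose that, on an open subset of full measure, $\nabla v$ and $J$ are continuous and $g:=J\cdot\nabla v>0$. Put
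\begin{equation}\label{def:bar}
\underline\lambda:=\frac g{|\nabla v|^p},\qquad\overline\mu:=\frac{|J|^p}{g^{p-1}} .
\end{equation}
Then for every $\sigma>0$ there are a weight $\omega$ with $2^{-p-1}\underline\lambda\leq\omega\leq2^{p+1}\overline\mu$, a positive Lipschitz function $\tilde v$, and a divergence-free field $\tilde J\in L^1(U;\R^d)$, such that $\tilde v-v$ has compact support in $U$, $|\tilde v-v|\leq\sigma$, and
\begin{equation}\label{lam}
\int_U\omega|\nabla\tilde v|^p\leq\int_Ug+\sigma,\qquad\int_U\omega^{1-p'}\bigl|\tilde J-\omega\mathcal A(\nabla\tilde v)\bigr|^{p'}\leq\sigma .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:negative}]
We begin with some reductions. Replacing $\psi$ and $\psi_2$ by comparable gauges, we may assume that they are smooth and that $z\psi'(z)\lesssim\psi(z)$. If $s=1$, then $R^p\psi(\log R)^p$ is a gauge, and we may enlarge $\psi_1$ so that it equals this gauge. In view of \eqref{R:s>1}, in all cases $R$ is unbounded and
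\begin{equation}\label{Hrev}
e^{\gamma L}\psi_1(L)\approx R(L)^p\,\psi(\log R(L))^p .
\end{equation}
Let $k(L):=\frac1n\log R(L)$. From \eqref{def:R} we obtain
\begin{equation}\label{kprop}
R\leq(1+L)e^{L/p},\qquad(1+L)^{-C}\lesssim k'\lesssim1,\qquad R^p\,(k')^{p-1-\frac1t}\,e^{-\gamma L}\,\psi_2(L)\approx1 .
\end{equation}
For the last relation, note that $k'\approx1$ if $s>1$, while $p-1-\frac1t=\frac p{n'}$ if $s=1$.

\step1 Construction of a horn. Fix $\epsilon\in(0,1)$ and $M\geq1$. For $z\geq N\geq1$ define
$$
D:=\log\frac{ez}N,\qquad\ell:=\frac{(\epsilon/D)^{1/n}}{\psi(z)},\qquad Q:=\ell\Bigl(\frac D\epsilon\Bigr)^{1/t},\qquad f:=M\exp\Bigl(\frac{N^2}z\Bigr),\qquad\eta:=-\frac{f'}f=\frac{N^2}{z^2}.
$$
Since \eqref{T} fails, there are arbitrarily large $N$ with $\int_N^\infty\ell\,dz>2$. We take such an $N$, large in terms of $\epsilon$ and $M$. Write $x=(x_1,x')\in\R\times\R^n$, and define $z=z(x_1)$ for $|x_1|\leq1$ by
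$$
\int_N^z\ell=x_1+1 .
$$
For $|x'|<1$ put $V:=|x'|^n$, $L:=-\log V$, $k:=k(L)$ and $\Theta:=k'(L)/V$, with $k=\infty$ on the axis. We use $(z,k)$ as coordinates, so that
$$
\partial_1=\ell^{-1}\partial_z,\qquad\partial_V=-\Theta\,\partial_k,\qquad dx_1=\ell\,dz,\qquad dx'=c\,\Theta^{-1}dk .
$$
The horn is $U:=\{|x_1|<1,\ |x'|<1,\ k>z\}$. In $U$ we put $Y:=e^{z-k}<1$. There $N\leq z<k\leq L$, so $U\subset\{|x'|<\epsilon\}$ for large $N$. Moreover \eqref{kprop} gives $\ell k'Y\gtrsim\epsilon^{1/n}L^{-C}e^{-L/(np)}$. Since $|x'|=e^{-L/n}$ and $p>1$, for large $N$ we have
\begin{equation}\label{thin}
|x'|\leq\ell k'Y\qquad\text{in }U .
\end{equation}

Let $k_*:=z(1)+1$, $\alpha:=np+p-1$ and $P(z):=Qf^{p-1}e^{-npz}$. In $U$ define
$$
v:=f\,\bigl(1-e^{z-\min\{k,k_*\}}\bigr),\qquad F:=PY^\alpha=Qf^{p-1}Y^{p-1}R^{-p},\qquad
J:=\Bigl(-\partial_VF,\ \frac{\partial_1F}{nV}\,x'\Bigr).
$$
Extended by zero, $v$ is Lipschitz on the slab $\{|x_1|<1\}$. It is positive in $U$, and $v\geq M/2$ in the core $\{k>k_*\}$. Since $|Q'/Q|\lesssim1/z$, for large $N$ we have
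$$
1\leq-P'/P=np+(p-1)\eta-Q'/Q\leq C .
$$
From \eqref{thin} we obtain
\begin{equation}\label{sizes}
|J|\lesssim\Theta F,\qquad|\nabla v|\lesssim\frac{fYk'}{|x'|} .
\end{equation}
In particular $J\in L^1(U)$. Off the axis, $\nabla\cdot J=-\partial_1\partial_VF+\partial_V\partial_1F=0$. The flux density through $\{|x'|=\varrho\}$ integrates to at most $C\sup_{|x'|=\varrho}|\partial_1F|$, which tends to zero with $\varrho$. So $J$ is divergence free in $U$.

Next, $g=J\cdot\nabla v=\Theta\ell^{-1}(F_kv_z-F_zv_k)$. With $Y_*:=e^{z-k_*}$ this gives
$$
\frac{\ell g}{\Theta Ff}=\begin{cases}\alpha\eta(1-Y)-\frac{P'}PY&\text{if }k<k_*,\\[2pt]\alpha\eta(1-Y_*)+\alpha Y_*&\text{if }k>k_* .\end{cases}
$$
As $Y\leq Y_*<1$ in the core, in both cases
\begin{equation}\label{gsize}
\max\{\eta,Y\}\leq\frac{\ell g}{\Theta Ff}\lesssim1 .
\end{equation}

\step2 Integrability in the horn. Let $\underline\lambda,\overline\mu$ be given by \eqref{def:bar}, and let $U(x_1)$ be the cross-section of $U$ at $x_1$. We claim that, for every $|x_1|<1$,
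\begin{equation}\label{slices}
\|\overline\mu\,\psi_1(\log_+\overline\mu)\|_{L^s(U(x_1))}\lesssim\epsilon^{1/s},\qquad\|\underline\lambda^{-1}\psi_2(\log_+\underline\lambda^{-1})\|_{L^t(U(x_1))}\lesssim\epsilon^{1/t},
\end{equation}
and that, for large $N$,
\begin{equation}\label{energy}
\int_Ug+\overline\mu\,(1+v)^p\leq\epsilon .
\end{equation}
Let $\chi:=\min\{1,Y/\eta\}$. By \eqref{sizes}, \eqref{gsize} and $1+\frac1t-\frac pn=\gamma$,
\begin{equation}\label{mubar}
\overline\mu\lesssim Q\ell^{p-1}\chi^{p-1}R^{-p}\Theta,\qquad
\underline\lambda^{-1}\lesssim Q^{-1}\ell\,\chi\,R^p(k')^{p-1-\frac1t}e^{-\gamma L}\,\Theta^{1/t}.
\end{equation}
By construction, $Q\ell^{p-1}=(\epsilon/D)^{1/s}\psi(z)^{-p}$ and $Q^{-1}\ell=(\epsilon/D)^{1/t}$. Also $\Theta\lesssim\Theta^{1/s}e^{\gamma L}$. So \eqref{Hrev} and \eqref{kprop} yield
$$
\overline\mu\,\psi_1(L)\lesssim\Bigl(\frac{\epsilon\Theta}D\Bigr)^{1/s}\chi^{p-1}\Bigl(\frac{\psi(k)}{\psi(z)}\Bigr)^p,\qquad
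\underline\lambda^{-1}\psi_2(L)\lesssim\Bigl(\frac{\epsilon\Theta}D\Bigr)^{1/t}\chi .
$$
Put $y:=(k-z-2D)_+$. Then $\chi\leq e^{-y}$. Since $D\leq z$, also $k/z\leq3+y$, and so $\psi(k)/\psi(z)\lesssim(1+y)^C$. Hence
$$
\overline\mu\,\psi_1(L)\lesssim(\epsilon\Theta/D)^{1/s}e^{-cy},\qquad\underline\lambda^{-1}\psi_2(L)\lesssim(\epsilon\Theta/D)^{1/t}e^{-cy}.
$$
As $\Theta\lesssim e^L$, it follows that $\log_+\overline\mu+\log_+\underline\lambda^{-1}\lesssim L$. Now \eqref{slices} follows from $dx'=c\,\Theta^{-1}dk$ and $\int_z^\infty e^{-cy}dk\lesssim D$.

For \eqref{energy} we use \eqref{gsize}, \eqref{mubar} and the bounds $\ell\leq1$, $1\leq f\leq Me^z$ and $Q\leq(z/\epsilon)^{1/t}$. They give
$$
\int_Ug+\overline\mu(1+v)^p\lesssim\int_N^\infty\!\!\int_z^\infty Qf^pe^{-npk}\,dk\,dz\lesssim M^p\epsilon^{-1/t}\int_N^\infty z^{1/t}e^{-(n-1)pz}\,dz .
$$
The right-hand side tends to zero as $N\to\infty$, because $n\geq2$.

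\step3 The weight and the solution. For $m\geq1$ take the horn with $\epsilon=2^{-m-2}$ and $M=4m$, translate it by $2^{-m}e_2$, and intersect it with $B_1$. We obtain pairwise disjoint open sets $U_m$ with pairs $(v_m,J_m)$. The set
$$
E_m:=\{v_m\geq2m\}\cap B_{2^{1-m}}
$$
has positive measure. Apply Lemma~\ref{L:lam} in $U_m$ with a parameter $\sigma_m\leq2^{-m}$, to be chosen in Step~4. This gives $\omega_m,\tilde v_m,\tilde J_m$, and we extend $\tilde v_m$ by zero to a Lipschitz function on $B_1$. Define $\lambda:=\omega_m$ in $U_m$ and $\lambda:=1$ elsewhere, and let $a(x,\xi):=\lambda(x)\mathcal A(\xi)$. All constants below are independent of the $\sigma_m$.

By \eqref{slices}, $\lambda$ satisfies \eqref{A} with $\mu=\lambda$. More precisely, $\cN_1+\cN_2\lesssim1$ on almost every slice $B_1\cap\{x_1=\mathrm{const}\}$. This implies the Poincar\'e inequality
\begin{equation}\label{poincare}
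\int_{B_1}\lambda|\phi|^p\lesssim\int_{B_1}\lambda|\nabla\phi|^p\qquad\text{for all }\phi\in C_c^1(B_1),
\end{equation}
which we check on each slice. If $s>1$, it follows from H\"older's inequality and the Sobolev embedding $W_0^{1,\frac{pt}{t+1}}\subset L^{p/\gamma}$ in dimension $n$. If $s=1$, we apply Lemma~\ref{L:osc} to $|\phi|$, after a fixed dilation that makes the measure of the slice at most $c_d$. With $L$ as in that lemma, \eqref{osc:b} gives $|\phi(x)|^p\lesssim R(L(x))^p\int\lambda|\nabla\phi|^p$. It remains to multiply by $\lambda$, integrate, and use $R^p\lesssim\psi_1$ and \eqref{osc:a}.

Lipschitz functions belong to $H^{1,p}(B_1,a)$, because $\lambda\in L^1$. By \eqref{energy} and \eqref{lam}, the series $w:=\sum_m\tilde v_m$ converges in this space, and $\int\lambda|\nabla w|^p\lesssim1$. Thanks to \eqref{poincare}, the energy $\int_{B_1}\lambda|\nabla u|^p$ has a unique minimizer $u$ in $w+H_0^{1,p}(B_1,a)$. It is a weak solution of \eqref{eq:model} with $\int\lambda|\nabla u|^p\lesssim1$. Since $w\geq0$, the function $u_+$ is a competitor, and hence $u\geq0$.

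\step4 The solution is unbounded. Fix $m$ and let
$$
\varphi:=(\tilde v_m-u)_+=\min\{\tilde v_m,(w-u)_+\}.
$$
Choose $\phi_l\in C_c^1(B_1)$ with $\phi_l\to w-u$ in $H_0^{1,p}(B_1,a)$. The functions $\min\{(\phi_l)_+,(\tilde v_m-\frac1l)_+\}$ are Lipschitz and compactly supported in $U_m$. They are bounded in $H^{1,p}_0(B_1,a)$ and converge to $\varphi$ in $L^p(\lambda\,dx)$, so they converge weakly. By \eqref{lam}, $\int_{U_m}\lambda^{1-p'}|\tilde J_m|^{p'}<\infty$. Therefore $\varphi\in H_0^{1,p}(B_1,a)$ and
$$
\int_{U_m}\tilde J_m\cdot\nabla\varphi=0=\int_{U_m}\lambda\mathcal A(\nabla u)\cdot\nabla\varphi .
$$
Using \eqref{lam} and the energy bounds for $u$ and $\tilde v_m$, we deduce that
$$
\int_{U_m}\lambda\bigl(\mathcal A(\nabla\tilde v_m)-\mathcal A(\nabla u)\bigr)\cdot\nabla\varphi=\int_{U_m}\bigl(\lambda\mathcal A(\nabla\tilde v_m)-\tilde J_m\bigr)\cdot\nabla\varphi\lesssim\sigma_m^{1/p'} .
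$$
Recall that $(\mathcal A(\xi)-\mathcal A(\xi'))\cdot(\xi-\xi')\gtrsim(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2$. Together with H\"older's inequality if $p<2$, this gives $\int\lambda|\nabla\varphi|^p\lesssim\sigma_m^c$. Since $\|\lambda^{-1}\|_{L^{1/(p-1)}(B_1)}\lesssim1$, it follows that
$$
\|\varphi\|_{L^1(B_1)}\lesssim\|\nabla\varphi\|_{L^1(B_1)}\lesssim\sigma_m^{c/p}.
$$
The set $E_m$ does not depend on the $\sigma$'s. So we can fix each $\sigma_m$ so small that $\|\varphi\|_{L^1(B_1)}<\frac12|E_m|$. If $u\leq m$ a.e.\ in $E_m$, then $\varphi\geq2m-\sigma_m-m\geq\frac12$ there, which is impossible. Hence $\operatorname{ess\,sup}_{B_{2^{1-m}}}u>m$ for every $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Zygmund}]
Take $\psi_1=(1+z)^{b_1}$ and $\psi_2=(1+z)^{b_2}$. The gauge $(1+z)^b$ satisfies \eqref{T} exactly when $b>1$, which settles the case $s>1$.

Let $s=1$. If $b_2>p/n'$, then $R$ is bounded. If $b_2=p/n'$, then $R^{n'}=1+\log(1+l)$. If $b_2<p/n'$, then $R^p\approx(1+l)^{p/n'-b_2}$. In the last two cases, Theorem~\ref{T:1} applies with $\psi=(1+z)^2$ when $b_1+b_2>p/n'$, and Theorem~\ref{T:negative} applies with $\psi\equiv1$ otherwise.
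\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Lebesgue}]
If \eqref{subcritical} fails, there is a pair $(s_0,t_0)$ satisfying \eqref{critical} with $s_0\geq s$ and $t_0\geq t$. Apply Theorem~\ref{T:negative} to this pair with $\psi_1=\psi_2\equiv1$.

If \eqref{subcritical} holds, the segment from $(\frac1s,\frac1t)$ to $(1,p-1)$ meets the critical line at a point $(\frac1{s_0},\frac1{t_0})$. Here $s_0\leq s$ and $t_0\leq t$ are finite, and at least one of these inequalities is strict. So Corollary~\ref{C:Zygmund} applies to $(s_0,t_0)$ with $b_1=2p$ or $b_2=2p$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{L:osc}}\label{app:A}

\begin{proof}
By the definition of $L$, we have $L\geq0$ and $|\{x\in A:L\geq l\}|\leq e^{-l}$ for all $l$. Hence $\int_Ae^{L/2}\leq2|A|^{1/2}$.

The first bound in \eqref{osc:a} is trivial for $s=\infty$, so let $s<\infty$. Where $\mu\geq e^{L/(4s)}$, we have $\psi_1(L)\lesssim\psi_1(\log_+\mu)$. Elsewhere, $(\mu\psi_1(L))^s\lesssim e^{L/2}$. This proves the first bound, and the second is proved in the same way.

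For $h<y<h'$, the set $\{v>y\}$ has positive measure, which on a sphere is at most half of the total. The coarea formula and the isoperimetric inequality in $S$ therefore give
$$
\int_W|\nabla v|\,e^{L/n'}=\int_h^{h'}\frac{\operatorname{Per}(\{v>y\})}{|\{v>y\}|^{1/n'}}\,dy\gtrsim h'-h .
$$
Define $q\in(1,\infty]$ by $\frac1q=1-\frac1p-\frac1{pt}=\frac1{n'}-\frac\gamma p$. H\"older's inequality with exponents $p,pt,q$ bounds the left-hand side by
$$
\Bigl(\int_W\lambda|\nabla v|^p\Bigr)^{1/p}\,\|\lambda^{-1}\psi_2(L)\|_{L^t(W)}^{1/p}\,\bigl\|e^{L/n'}\psi_2(L)^{-1/p}\bigr\|_{L^q(W)} .
$$
On $W$ we have $0\leq L\leq l$. We split $W$ into the sets where $i\leq L<i+1$, which have measure at most $e^{-i}$. The last factor is then bounded by a constant times the $\ell^q$-norm of the sequence $(e^{\gamma i}/\psi_2(i))^{1/p}$, $0\leq i\leq l$. If $s=1$, then $q=n'$ and this norm is at most $R(l)$. If $s>1$, it is comparable to $(e^{\gamma l}/\psi_2(l))^{1/p}$, and hence to $R(l)$ by \eqref{R:s>1}. This proves \eqref{osc:b}.
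\end{proof}

\section{Proof of Lemma~\ref{L:lam}}\label{app:B}

\begin{proof}
\step1 Splitting a pair of vectors. Let $\xi,\zeta\in\R^d$ with $\xi\cdot\zeta>0$. There are orthonormal vectors $\mathsf t,\mathsf n$ and an angle $\vartheta\in(0,\frac\pi4]$ such that
$$
\xi=|\xi|(\sin\vartheta\,\mathsf t+\cos\vartheta\,\mathsf n),\qquad\zeta=|\zeta|(\cos\vartheta\,\mathsf t+\sin\vartheta\,\mathsf n).
$$
Put $b:=\sqrt{\cos2\vartheta}$, $\xi_\pm:=\xi\mp b|\xi|\mathsf n$ and $\zeta_\pm:=\zeta\pm b|\zeta|\mathsf t$. Since $\sin^2\vartheta=\cos^2\vartheta-b^2$, the vectors $\xi_\pm$ and $\zeta_\pm$ are parallel. Moreover $\xi_\pm\cdot\zeta_\pm=\xi\cdot\zeta$, $|\xi_\pm|\leq2|\xi|$ and $|\zeta_\pm|\leq2|\zeta|$. Hence $\zeta_\pm=\omega_\pm\mathcal A(\xi_\pm)$, where
\begin{equation}\label{omegapm}
2^{-p}\frac{\xi\cdot\zeta}{|\xi|^p}\leq\omega_\pm:=\frac{\xi\cdot\zeta}{|\xi_\pm|^p}=\frac{|\zeta_\pm|^p}{(\xi\cdot\zeta)^{p-1}}\leq2^p\frac{|\zeta|^p}{(\xi\cdot\zeta)^{p-1}} .
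\end{equation}

\step2 Construction. The function $|J||\nabla v|$ is integrable. So the open set of full measure contains a finite union $\mathcal K$ of closed dyadic cubes with $\int_{U\setminus\mathcal K}|J||\nabla v|\leq2^{-p'-1}\sigma$. Outside $\mathcal K$ we put $\tilde v:=v$, $\tilde J:=J$ and $\omega:=|J|/|\nabla v|^{p-1}\in[\underline\lambda,\overline\mu]$. This region contributes at most $\sigma/2$ to the left-hand side of each inequality in \eqref{lam}.

On $\mathcal K$, the functions $|J|$, $|\nabla v|$ and $g$ are bounded above and below. Given $\theta>0$, divide $\mathcal K$ into cubes $Q$ on which $\nabla v$ and $J$ oscillate by at most $\theta$. In each $Q$, apply Step~1 to the values $\xi,\zeta$ of $\nabla v,J$ at the centre. Choose $\chi\in C_c^\infty(Q;[0,1])$ equal to one on an open set of measure at least $(1-\theta)|Q|$. With $\mathsf s:=\operatorname{dist}(\cdot,2\mathbb Z)$ and $\Psi(x):=h\,\chi(x)\,\mathsf s(x\cdot\mathsf n/h)$, define in $Q$
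$$
\tilde v:=v-b|\xi|\Psi,\qquad\tilde J:=J+b|\zeta|\bigl(\partial_{\mathsf n}\Psi\,\mathsf t-\partial_{\mathsf t}\Psi\,\mathsf n\bigr),\qquad\omega:=\omega_\pm\ \text{ where }\mathsf s'(x\cdot\mathsf n/h)=\pm1 .
$$
The field $\tilde J$ is divergence free. We take $h$ so small that $|\nabla\Psi|\leq2$ and $|\tilde v-v|\leq\min\{\sigma,\frac12\min_{\mathcal K}v\}$.

On the open set where $\chi=1$ we have $\nabla\Psi=\pm\mathsf n$. There $\nabla\tilde v$ and $\tilde J$ are within $\theta$ of $\xi_\pm$ and $\zeta_\pm$. Moreover $\nabla\tilde v$, $\tilde J$, $\omega$ and $1/\omega$ are bounded on $\mathcal K$, uniformly in $\theta$. As $\theta\to0$, the contributions of $\mathcal K$ to the left-hand sides in \eqref{lam} therefore converge to $\int_{\mathcal K}g$ and to $0$, respectively. For small $\theta$, the bounds on $\omega$ follow from \eqref{omegapm}.
\end{proof}

\begin{thebibliography}{99}
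\bibitem{AD} D.\ Albritton and H.\ Dong, Regularity properties of passive scalars with rough divergence-free drifts. \textit{arXiv:2107.12511}.
\bibitem{AAKT} S.\ Armstrong, B.\ Avelin, T.\ Kuusi and A.\ Turpeinen, Coarse ellipticity and De Giorgi--Nash--Moser theory in the optimal range. \textit{arXiv:2610.11879}.
\bibitem{BS21} P.\ Bella and M.\ Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations. \textit{Comm.\ Pure Appl.\ Math.} {\bf 74} (2021), no.~3, 453--477.
\bibitem{BS22} P.\ Bella and M.\ Sch\"affner, Local boundedness for $p$-Laplacian with degenerate coefficients. \textit{arXiv:2209.05976}.
\bibitem{F03} D.\ Faraco, Milton's conjecture on the regularity of solutions to isotropic equations. \textit{Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire} {\bf 20} (2003), 889--909.
\bibitem{FSS98} B.\ Franchi, R.\ Serapioni and F.\ Serra Cassano, Irregular solutions of linear degenerate elliptic equations. \textit{Potential Anal.} {\bf 9} (1998), no.~3, 201--216.
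\bibitem{G26} A.\ Guerra, On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory. \textit{arXiv:2606.28244}.
\bibitem{MS69} A.\ Marino and S.\ Spagnolo, Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}(x)D_j)$ con operatori $\sum D_j(\beta(x)D_j)$. \textit{Ann.\ Scuola Norm.\ Sup.\ Pisa} {\bf 23} (1969), 657--673.
\bibitem{T71} N.\ S.\ Trudinger, On the regularity of generalized solutions of linear, non-uniformly elliptic equations. \textit{Arch.\ Rational Mech.\ Anal.} {\bf 42} (1971), 50--62.
\end{thebibliography}

\end{document}
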